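\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hq}{Hess^{q}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SP}{Sp}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\UM}{\mathcal U}
\newcommand{\dbar}{\bar\partial}
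\newcommand{\etc}{\quad\text{etc.}}

\begin{document}

\title[Superconformal HKT manifolds for all parameters]{Superconformal HKT
manifolds and their quotients for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Poon \& Swann showed that a hyperK\"ahler manifold with torsion (HKT) with
  $D(2,1;\alpha)$-symmetry, $\alpha\ne0,-1$, fibres over a quaternionic
  K\"ahler manifold with torsion (QKT).  They reversed the construction for
  bases of instanton type with non-degenerate curvature metric.  We prove a
  two-way correspondence for every~$\alpha$, including $0$, $-1$
  and~$\infty$.  We show that instanton type is automatic precisely in
  dimensions twelve and higher.  With no condition on the curvature metric,
  each QKT manifold of instanton type is locally conformal to such a quotient
  for every finite~$\alpha$.  The global version of this statement is false.
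  For compact definite bases and $\alpha\leqslant0$ we determine when it
  holds.
\end{abstract}

\subjclass[2020]{Primary 53C26; Secondary 53C07, 53C28, 81T60}
\keywords{HKT, QKT, special homothety, instanton, twistor space}

\maketitle

\section{Introduction}

Supersymmetric sigma models with a Wess--Zumino term lead to quaternionic
geometries whose natural connection is metric and has skew torsion.  Rigid
supersymmetry gives hyperK\"ahler manifolds with torsion (HKT)
\cite{HP,GP}, and local supersymmetry gives quaternionic K\"ahler manifolds
with torsion (QKT) \cite{HOP,Iv}.  Michelson \& Strominger~\cite{MS} found
that quantum mechanics on an HKT manifold has superconformal
$D(2,1;\alpha)$-symmetry in the presence of a \emph{special homothety}, a
vector field~$X$ satisfying equations~\eqref{eq:special} below.

Poon \& Swann~\cite{PS} related the two geometries, extending the
torsion-free theory of~\cite{Sw91}.  For finite $\alpha\ne0,-1$ they proved
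that the quotient by $X,IX,JX,KX$ is QKT and satisfies a curvature condition
called \emph{instanton type}.  In the other direction, they built HKT metrics
with a special homothety over any QKT manifold of instanton type whose
\emph{curvature metric}~$\sigma$ is non-degenerate.  Taking the quotient again
returns a multiple of~$\sigma$, which in general is not the metric one started
with.  Their arguments use an HKT potential proportional to $g(X,X)$, and this
is not available for $\alpha=0$ or~$-1$.  The value $\alpha=0$ is the one that
occurs on near-horizon moduli spaces of black holes~\cite{MS2}.

Of the excluded parameters, $\alpha=-1$ has received the most attention.  It
is studied in~\cite{OPS} when $X^\flat$ is closed, and further examples arise
by twisting with instantons~\cite{Sw10}; see also the survey~\cite{SwS}.  QKT
quotients by parallel vector fields appear for homogeneous spaces
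in~\cite{OP}, for instanton moduli spaces in~\cite{Pa}, and for closed torsion
in~\cite{BFGV,St}.  The cones over degenerate $3$-$(\alpha,\delta)$-Sasaki
manifolds~\cite{AD} give examples with infinite parameter.  On the QKT side,
Ivanov \& Minchev~\cite{IM} characterised instanton type by the symmetry of
the $*$-Ricci tensors, and expressed the existence of the HKT lift as a
condition on the twistor space.

In~\S\ref{sec:quotient} we give a correspondence that needs no potential and
holds for all parameters, Theorem~\ref{thm:main}.  It contains the quotient
construction of~\cite{PS} and the largely known case $\alpha=-1$.  For
finite~$\alpha$ and suitably normalised~$X$, the quotients $(N,h)$ are exactly
the QKT manifolds of instanton type with
\begin{equation}
  \label{eq:Einstein}
  \sigma=-\tfrac12\alpha\,h .
\end{equation}
Thus $D(2,1;0)$-symmetry corresponds to the vanishing of the curvature metric.

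We then turn to the two hypotheses of the inverse construction.
In~\S\ref{sec:instanton} we show that every QKT manifold of dimension at least
twelve is of instanton type, and that this fails in dimensions four and eight.
In~\S\ref{sec:inverse} every QKT manifold of instanton type is realised,
globally and with its given metric, as the $\SO(3)$-quotient of a hypersurface
in an HKT manifold.  Here $X$ is a homothety only when \eqref{eq:Einstein}
holds.  However, within a conformal class equation~\eqref{eq:Einstein} is
linear, and in~\S\ref{sec:conformal} we solve it locally.  The outcome,
Theorem~\ref{thm:local}, includes the following statement: \emph{every QKT
manifold of dimension at least twelve is, for every real~$\alpha$, locally
conformal to the quotient of an HKT manifold with $D(2,1;\alpha)$-symmetry.}
If the QKT metric is positive definite, so is the HKT metric.

The word `locally' cannot be omitted.  In~\S\ref{sec:compact} we construct
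compact QKT manifolds of instanton type, in every dimension, that are not
conformal to a quotient for any parameter.  For a compact definite base we
show that the conformal class determines the sign of~$\alpha$, and we give
necessary and sufficient conditions for a lift with $\alpha\leqslant0$.  For
$\alpha>0$ the analogous conditions are necessary but not sufficient.

\section{Torsion Connections and Special Homotheties}
\label{sec:prelim}

Manifolds are connected, and metrics may be indefinite
until~\S\ref{sec:compact}.  Let $N$ have dimension~$4n$, and let
$\G\subset\End TN$ be an almost quaternionic structure with local quaternion
basis $I,J,K$.  We write `etc.' for the equations obtained by permuting
$I,J,K$ cyclically.  On forms put $I\xi=\xi(-I\cdot,\dots,-I\cdot)$, so $I$
acts on $\Lambda^{p,q}_I$ as~$i^{q-p}$.

A \emph{Hermitian tensor} is a symmetric two-tensor~$\kappa$, possibly
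degenerate, that is invariant under $I$, $J$ and~$K$.  We set
$\kappa_I=\kappa(I\cdot,\cdot)$.  Then $I\kappa_I=\kappa_I=-J\kappa_I$, and
$\kappa_J+i\kappa_K$ has type $(2,0)_I$.  An \emph{instanton form} is a
two-form of type $(1,1)$ for each of $I,J,K$, and $\equiv$ denotes equality
modulo instanton forms.  For example, any one-form~$\theta$ satisfies
\begin{equation}
  \label{eq:asd}
  \theta\wedge I\theta-J\theta\wedge K\theta\equiv0 .
\end{equation}

\begin{lemma}
  \label{lem:algebra}
  Let $\xi_A$ be two-forms depending linearly on $A\in\G$.  Then $\xi_I$ has
  type $(1,1)_I$ for every complex structure $I\in\G$ if and only if there is
  a Hermitian tensor~$\kappa$ with $\xi_I\equiv\kappa_I$ for all~$I$.  The
  tensor $\kappa$ is unique.
\end{lemma}

\begin{proof}
  Let $S$ be the space of Hermitian tensors.  Decompose $\Lambda^2$ under the
  commuting involutions $I$ and~$J$.  This shows that
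  $\kappa\otimes A\mapsto\kappa_A$ identifies $S\otimes\G$ with the two-forms
  modulo instanton forms, and that type $(1,1)_I$ corresponds to
  $S\otimes I$.  So $\xi$ defines a linear map $\G\to S\otimes\G$.  The type
  condition says that each of its components, with respect to a basis of~$S$,
  has every vector as an eigenvector.  Such an endomorphism is scalar.
\end{proof}

Write an $\SO(3)$-connection on~$\G$ and its curvature forms as
\begin{equation*}
  \nabla I=\omega_J\otimes K-\omega_K\otimes J,\qquad
  \beta_I=d\omega_I-\omega_J\wedge\omega_K,\etc
\end{equation*}
For forms $\xi_A$ that are linear in $A\in\G$, the covariant exterior
derivative is $D\xi_I=d\xi_I-\omega_J\wedge\xi_K+\omega_K\wedge\xi_J$, etc.
It satisfies
\begin{equation}
  \label{eq:Bianchi}
  D^2\xi_I=\beta_K\wedge\xi_J-\beta_J\wedge\xi_K,\qquad D\beta_I=0,\etc
\end{equation}
Any quaternion basis at a point~$x$ extends to a local one whose connection
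forms vanish at~$x$.  We call such a basis \emph{normal at~$x$}.  In it $D=d$
at~$x$.

Say that a Hermitian tensor~$\kappa$ is \emph{closed} if
\begin{equation}
  \label{eq:closed}
  ID\kappa_I=JD\kappa_J=KD\kappa_K .
\end{equation}

\begin{lemma}
  \label{lem:closed}
  We have $JD\kappa_J=KD\kappa_K$ if and only if $D\kappa_J+iD\kappa_K$ has
  type $(2,1)_I$.  If \eqref{eq:closed} holds in one basis, then it holds in
  all bases with the same common value.
\end{lemma}

\begin{proof}
  On three-forms $K=-JI$ and $I^2=-1$, so the equation reads
  $D\kappa_K=ID\kappa_J$.  This says that $D\kappa_J+iD\kappa_K$ lies in the
  $(-i)$-eigenspace $\Lambda^{2,1}_I+\Lambda^{0,3}_I$ of~$I$.  In a normal
  basis this form is the derivative of a $(2,0)$-form, so it never has a
  $(0,3)$-part.

  It follows that the common value~$\Theta$ in~\eqref{eq:closed} has type
  $(2,1)+(1,2)$ for $I$, $J$ and~$K$.  The Casimir operator of
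  $\mathfrak{sp}(1)$ then shows that $\Theta$ lies in a sum of two-dimensional
  representations.  On these a complex structure $A=xI+yJ+zK$ acts linearly in
  $(x,y,z)$.  Hence $A\Theta=-D\kappa_A$, that is, $AD\kappa_A=\Theta$.
\end{proof}

A \emph{QKT structure} is a Hermitian metric~$h$ together with a metric
connection that preserves~$\G$ and whose torsion $c(Y,Z,W)=h(Y,T(Z,W))$ is a
three-form of type $(2,1)+(1,2)$ for every $I\in\G$.  An \emph{HKT structure}
is a QKT structure with a parallel quaternion basis.  The next criterion is a
form of results of Mart\'\i n Cabrera \& Swann~\cite{MCS}; see also
\cite{GP,Iv}.

\begin{lemma}
  \label{lem:QKT}
  A connection on~$\G$ is induced by a QKT connection for~$h$ if and only if
  $h$ is closed.  In that case $c=-IDh_I$, and in a basis normal at~$x$ the
  Nijenhuis tensors of $I,J,K$ vanish at~$x$.
\end{lemma}

\begin{proof}
  We use the pointwise description of the Bismut connection~\cite{Ga}.  At a
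  point where the Nijenhuis tensor $N_I$ vanishes, the form $Idh_I$ has type
  $(2,1)_I+(1,2)_I$, and the metric connection with skew torsion~$c$ has
  $\nabla I=0$ exactly when $c=-Idh_I$.

  Work at~$x$ in a normal basis.  If $h$ is closed, then $d(h_J+ih_K)$ has no
  $(1,2)_I$-part at~$x$.  As $h_J+ih_K$ is non-degenerate on $T^{1,0}_I$, this
  gives $N_I=0$ at~$x$, and likewise for $J$ and~$K$.  The metric connection
  with torsion $c=-IDh_I$ therefore has $\nabla I=\nabla J=\nabla K=0$ at~$x$.
  So it is QKT and induces the given connection.  Conversely, a QKT connection
  has $\nabla I=0$ at~$x$.  The type of its torsion then gives $N_I=0$ at~$x$,
  whence $c=-IDh_I$, etc.
\end{proof}

\begin{definition}
  A QKT manifold is of \emph{instanton type} if $\beta_I$ has type $(1,1)_I$
  for every $I\in\G$.  Its \emph{curvature metric} is the Hermitian
  tensor~$\sigma$ with $\beta_I\equiv\sigma_I$, given by
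  Lemma~\ref{lem:algebra}.
\end{definition}

These notions agree with those of \cite[\S\S5--6]{PS}, where $\sigma$ is
written~$\sigma^q$.

Now let $(M,g,I,J,K)$ be HKT, with connection~$\nabla$ and torsion~$c$.  A
vector field~$X$ is a \emph{special homothety of type $(a,b)$} if
\begin{equation}
  \label{eq:special}
  L_Xg=ag,\quad L_{IX}g=0,\quad L_{IX}I=0,\quad L_{IX}J=bK,\etc
\end{equation}
The parameter of the superalgebra is $\alpha=a/b-1$.  So $\alpha=0,-1,\infty$
correspond to $a=b$, $a=0$ and $b=0$ respectively.  The first two equations
in~\eqref{eq:special} imply $\nabla X=\frac12a\Id$, see~\cite{PS1} and
\cite[\S2]{PS}.

\begin{lemma}
  \label{lem:X}
  For all $a,b\in\mathbb R$, a special homothety of type $(a,b)$ satisfies
  $d(g(X,X))=aX^\flat$ and
  \begin{gather*}
    dX^\flat\equiv0,\qquad d(IX)^\flat\equiv\tfrac12(a-b)g_I,\\
    L_XI=0,\qquad[X,IX]=0,\qquad[IX,JX]=bKX,\etc
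  \end{gather*}
\end{lemma}

\begin{proof}
  From $\nabla X=\frac12a\Id$ we get the first equation, and also
  \begin{equation*}
    dX^\flat=X\hook c,\qquad d(IX)^\flat=ag_I+IX\hook c .
  \end{equation*}
  For a vector field~$Y$ put $B_Y=\nabla Y+T(Y,\cdot)$.  Then $L_YA=-[B_Y,A]$
  for any parallel endomorphism~$A$.  By~\eqref{eq:special}, the skew
  endomorphism $B_{IX}+\frac12bI=T(IX,\cdot)+\frac12(a+b)I$ commutes with $I$
  and~$J$.  Thus $IX\hook c\equiv-\frac12(a+b)g_I$.

  Since $c$ has no $(3,0)_I$-part, $X\hook c$ and $i\,IX\hook c$ have the same
  $(2,0)_I$-part, and we have just seen that this is zero.  The same holds for
  $J$ and~$K$, so $X\hook c\equiv0$.  Therefore $B_X$ commutes with $I,J,K$,
  which gives $L_XI=0$ and $[X,IX]=0$.  Finally,
  $[IX,JX]=(L_{IX}J)X+J[IX,X]=bKX$.
\end{proof}

\section{The Quotient for All Parameters}
\label{sec:quotient}

Fix $a,b\in\mathbb R$.  Let $G$ be a connected Lie group whose Lie algebra is
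$\mathbb H$ with the bracket $[p,q]=\frac12b(pq-qp)$.  Given $(N,\G)$, let
$P\to N$ be the $\SO(3)$-bundle of quaternion bases.  The group~$G$ acts on~$P$
through its adjoint action on $\im\mathbb H$.

Consider a principal $G$-bundle $M\to N$ with a connection~$\eta$ and an
equivariant bundle map $M\to P$.  Each point of~$M$ determines a basis
$I,J,K$, which we lift to the horizontal space.  On the vertical
space~$\mathbb H$ we let $I,J,K$ act by left multiplication.  The fundamental
vector fields are then $X,IX,JX,KX$, and the corresponding components of~$\eta$
are $\eta_0$, $\eta_I=I\eta_0$, $\eta_J=J\eta_0$ and $\eta_K=K\eta_0$.  The
adjoint action is by automorphisms of~$\mathbb H$, so equivariance gives
\begin{equation}
  \label{eq:equivariant}
  L_XI=0,\qquad L_{IX}I=0,\qquad L_{IX}J=bK,\etc
\end{equation}
The curvature of~$\eta$ consists of the horizontal forms
\begin{equation*}
  \Phi_0=d\eta_0,\qquad \Phi_I=d\eta_I+b\,\eta_J\wedge\eta_K,\etc
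\end{equation*}
The induced connection on~$\G$ has $\omega_I=-b\eta_I$ and $\beta_I=-b\Phi_I$.
Forms $\xi_A$ on~$N$ that are linear in~$A$ give horizontal forms
$\xi_I,\xi_J,\xi_K$ on~$M$, and these satisfy
\begin{equation}
  \label{eq:dxi}
  d\xi_I=D\xi_I-b\,\eta_J\wedge\xi_K+b\,\eta_K\wedge\xi_J,\etc
\end{equation}
We write $\eta^2=\eta_0^2+\eta_I^2+\eta_J^2+\eta_K^2$.

The following computation is used both here and in~\S\ref{sec:inverse}.  In
it, $\kappa$ is either a fixed Hermitian tensor on~$N$, in which case
$\dot\kappa=0$, or else $\eta_0=dt$ and $\kappa$ is a family of such tensors
with $t$-derivative~$\dot\kappa$.

\begin{lemma}
  \label{lem:torsion}
  Let $\nu$ be a nowhere zero function with $d\nu=a\nu\eta_0$.  Suppose that
  $\Phi_0\equiv0$ and $\Phi_I=\rho_I+\gamma_I$, etc., where $\rho$ is a
  Hermitian tensor on~$N$ and the $\gamma_A$ are instanton forms.  If
  \begin{equation}
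    \label{eq:ode}
    \dot\kappa=(b-a)\kappa+2\rho,
  \end{equation}
  then $g=\nu(\eta^2+\kappa)$ satisfies
  \begin{equation}
    \label{eq:torsion}
    \begin{split}
      \nu^{-1}Idg_I=ID\kappa_I&+(a+b)\,\eta_I\wedge\eta_J\wedge\eta_K
      -\eta_0\wedge\Phi_0\\
      &+\sum_{A=I,J,K}\eta_A\wedge(\rho_A+b\kappa_A-\gamma_A),\etc
    \end{split}
  \end{equation}
  In particular, where $\kappa$ is non-degenerate, $g$ is HKT if and only if
  $\kappa$ is closed.
\end{lemma}

\begin{proof}
  Put $\lambda=\rho+b\kappa$.  Equation~\eqref{eq:ode} says that
  $a\kappa+\dot\kappa-\rho=\lambda$.  Differentiating
  $g_I=\nu(\eta_0\wedge\eta_I+\eta_J\wedge\eta_K+\kappa_I)$ and
  using~\eqref{eq:dxi}, we find
  \begin{equation*}
    \begin{split}
      \nu^{-1}dg_I={}&D\kappa_I+(a+b)\,\eta_0\wedge\eta_J\wedge\eta_K
      +\eta_I\wedge\Phi_0+\eta_0\wedge(\lambda_I-\gamma_I)\\
      &+\eta_K\wedge(\lambda_J+\gamma_J)-\eta_J\wedge(\lambda_K+\gamma_K).
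    \end{split}
  \end{equation*}
  Now $I$ sends $(\eta_0,\eta_I,\eta_J,\eta_K)$ to
  $(\eta_I,-\eta_0,\eta_K,-\eta_J)$.  It fixes $\Phi_0$, $\lambda_I$ and
  each~$\gamma_A$, and it changes the sign of $\lambda_J$ and~$\lambda_K$.
  This gives~\eqref{eq:torsion}.  Apart from $ID\kappa_I$, the right-hand side
  of~\eqref{eq:torsion} is cyclically symmetric.  The last claim thus follows
  from Lemma~\ref{lem:QKT}, applied on~$M$ to the connection for which $I,J,K$
  are parallel.
\end{proof}

\begin{definition}
  Let $(N,h)$ be QKT.  An \emph{$(a,b)$-bundle} over~$N$ is a bundle
  $(M,\eta)$ as above that induces the QKT connection on~$\G$, together with a
  nowhere zero function~$\nu$ on~$M$, such that
  \begin{equation}
    \label{eq:bundle}
    d\nu=a\nu\eta_0,\qquad\Phi_0\equiv0,\qquad
    \Phi_I\equiv\tfrac12(a-b)h_I,\etc
  \end{equation}
\end{definition}

\begin{theorem}
  \label{thm:main}
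  Let $a$ and $b$ be any real numbers.
  \begin{enumerate}
  \item On an $(a,b)$-bundle over a QKT manifold $(N,h)$, the metric
    $g=\nu(\eta^2+h)$ is HKT, and $X$ is a special homothety of type $(a,b)$
    with $g(X,X)=\nu$.
  \item Let $M$ be HKT with a nowhere null special homothety~$X$ of type
    $(a,b)$.  If $X,IX,JX,KX$ generate a free proper action of~$G$, then $M$
    arises as in~\textup{(1)} from a unique QKT structure on $N=M/G$.
  \item In any HKT manifold with a special homothety of type $(a,b)$, each
    point with $g(X,X)\ne0$ has a neighbourhood isomorphic to an open subset
    of a manifold as in~\textup{(1)}.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) Take $\kappa=h$ and $\rho=\frac12(a-b)h$ in Lemma~\ref{lem:torsion}.
  Then \eqref{eq:ode} holds and $h$ is closed, so $g$ is HKT.  The tensor
  $\eta^2+h$ is $G$-invariant, while $X\nu=a\nu$ and $(IX)\nu=0$, etc.
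  Together with~\eqref{eq:equivariant} this gives~\eqref{eq:special}.

  (2) Put $\nu=g(X,X)$.  The group acts by homotheties, so the orthogonal
  complements of the orbits define a connection~$\eta$.  Its components are
  $\eta_0=\nu^{-1}X^\flat$, $\eta_I=\nu^{-1}(IX)^\flat$, etc.  The horizontal
  spaces are preserved by $I,J,K$, which $G$ rotates by the adjoint action,
  according to \eqref{eq:special} and Lemma~\ref{lem:X}.  We thus obtain $\G$
  on~$N$ and an equivariant map $M\to P$.  The horizontal part of $\nu^{-1}g$
  is invariant, so it defines a Hermitian metric~$h$ on~$N$ with
  $g=\nu(\eta^2+h)$.

  The forms $\Phi_0$ and $\Phi_I$ are the horizontal parts of
  $\nu^{-1}dX^\flat$ and $\nu^{-1}d(IX)^\flat$.  Hence Lemma~\ref{lem:X}
  gives~\eqref{eq:bundle}.  Since $g$ is HKT, Lemma~\ref{lem:torsion} shows
  that $h$ is closed for the connection induced by~$\eta$.
  Lemma~\ref{lem:QKT} now provides the QKT connection.  As $\nu$, $\eta$
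  and~$h$ are determined by $g$ and~$X$, the structure is unique.

  (3) Take $G$ simply connected.  By Lemma~\ref{lem:X} the four vector fields
  define a free infinitesimal action of~$G$ near the point.  A small
  transversal~$U$ identifies a neighbourhood with $U\times V$, where $V$ is a
  connected neighbourhood of the identity in~$G$.  Equations
  \eqref{eq:special} and $L_XI=0$, etc., say that $g$ transforms by a
  character of~$G$ and that $I,J,K$ transform by the adjoint action.  These
  rules extend the structure to $U\times G$.  The extension is HKT, because
  this property is preserved by constant rescalings and rotations.  Now
  apply~(2).
\end{proof}

\begin{remark}
  The local QKT quotients are canonical, so they also define a QKT structure
  on any orbifold leaf space.  For instance, suppose $a,b\ne0$ and that
  $IX,JX,KX$ are complete.  Then $\nu^{-1}(x)/\SP(1)$ is a QKT orbifold for
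  each non-zero value~$x$ of~$\nu$.  For $a\ne b$ this is
  \cite[Theorem~4.3]{PS}.
\end{remark}

Rescaling~$X$ multiplies $h$ by a positive constant.  For finite~$\alpha$ we
normalise the type to be $(a,b)=(-1-\alpha,-1)$, and for $\alpha=\infty$ to be
$(2,0)$.  We then call the base of an $(a,b)$-bundle a \emph{quotient with
parameter~$\alpha$}.  For $b=-1$ the basic example of a $G$-bundle is the
Swann bundle \cite{Sw91,PPS},
\begin{equation*}
  \UM(N)=P\times\mathbb R,\qquad \eta_0=dt,\qquad\eta_I=\omega_I,\etc
\end{equation*}

\begin{corollary}
  \label{cor:quotients}
  Let $(N,h)$ be a QKT manifold.
  \begin{enumerate}
  \item For $\alpha\in\mathbb R$, the manifold $N$ is a quotient with
    parameter~$\alpha$ if and only if it is of instanton type and
    $\sigma=-\frac12\alpha h$.
  \item If also $\alpha\ne-1$, the total space is $\UM(N)$ or a double cover,
    with $g=\pm e^{-(1+\alpha)t}(\eta^2+h)$.  If $\alpha=-1$, the factor
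    $(\mathbb R,dt)$ may be replaced by any principal $\mathbb R$- or circle
    bundle over~$N$ with an instanton connection.
  \item The manifold $N$ is a quotient with parameter~$\infty$ if and only if
    it is HKT and some principal bundle, with connected three-dimensional
    Abelian group, has curvature forms $\Phi_I\equiv h_I$, etc.
  \end{enumerate}
\end{corollary}

\begin{proof}
  For $b=-1$ we have $\Phi_I=\beta_I$, so the last condition
  in~\eqref{eq:bundle} reads $\beta_I\equiv-\frac12\alpha h_I$.  The other two
  conditions hold on $\UM(N)$ with $\nu=e^{at}$.  When $a=0$ they ask only
  that $\nu$ be constant and $\Phi_0\equiv0$.

  If $a\ne0$, then $t=a^{-1}\log\lvert\nu\rvert$ satisfies $dt=\eta_0$.  So
  $M=\{t=0\}\times\mathbb R$, where $\{t=0\}$ is a principal bundle for a
  connected group with Lie algebra $\im\mathbb H$.  For $b\ne0$ this group is
  $\SO(3)$ or $\SP(1)$.  For $b=0$ it is Abelian, and the map $M\to P$ is a
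  parallel quaternion basis on~$N$.
\end{proof}

\begin{example}
  The quotients with $\alpha=0$ are the QKT manifolds for which
  $\beta_I,\beta_J,\beta_K$ are all instanton forms.  Every HKT manifold has
  this property.  So does a four-manifold with its Levi-Civita connection, if
  the scalar curvature and the half of the Weyl tensor that acts on~$\G$ both
  vanish.  A compact example~$N$ with $\G$ not flat is a product of two
  surfaces of curvatures $+1$ and~$-1$.

  There are compact examples with $\G$ not flat in all higher dimensions too.
  Let $Y=\UM(\mathbb{HP}(k-1))/\mathbb Z$, $k\geqslant1$, with its HKT
  metric~$g^Y$ for $\alpha=-1$.  Let $V_I,V_J,V_K$ generate the
  $\SO(3)$-action on~$Y$.  Give $P\times_{\SO(3)}Y$ the metric $h+g^Y$ defined
  by the connection on~$P$, and pull back $\G$ with its connection.  In a
  normal basis,
  \begin{equation*}
    D(h+g^Y)_I=dh_I+dg^Y_I\pm\sum_A\beta_A\wedge IV_A^\flat,\etc
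  \end{equation*}
  Since $I(\beta_A\wedge IV_A^\flat)=-\beta_A\wedge V_A^\flat$, the metric is
  closed.  So it is QKT, and its curvature forms are the pull-backs of
  the~$\beta_A$.
\end{example}

\section{The Instanton Condition}
\label{sec:instanton}

The first hypothesis in Corollary~\ref{cor:quotients}(1) is usually redundant.
The proof is modelled on the classical argument that the Lee form of a
non-degenerate two-form $F$ with $dF=\theta\wedge F$ is closed in dimensions
six and higher.

\begin{theorem}
  \label{thm:instanton}
  Every QKT manifold of dimension $4n\geqslant12$ is of instanton type.
\end{theorem}

\begin{proof}
  Fix a point~$x$ and a complex structure $I\in\G_x$, and extend $I$ to a
  basis normal at~$x$.  All types refer to~$I$.  By Lemma~\ref{lem:QKT} we
  have $Dh_J=Jc$.  This has type $(2,1)+(1,2)$ at every point, because $J$
  interchanges $\Lambda^{p,q}$ and $\Lambda^{q,p}$.  At~$x$ we have $D=d$ and
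  $N_I=0$, so $D^2h_J$ has no $(4,0)$-part there.

  On the other hand, $D^2h_J=\beta_I\wedge h_K-\beta_K\wedge h_I$
  by~\eqref{eq:Bianchi}.  The form $h_I$ has type $(1,1)$, and the
  $(2,0)$-part of $2ih_K$ is $h_J+ih_K$.  Hence
  \begin{equation*}
    \beta_I^{2,0}\wedge(h_J+ih_K)=0 .
  \end{equation*}
  The second factor is a non-degenerate two-form on the $2n$-dimensional space
  $T^{1,0}_xN$.  Multiplication by such a form is injective on $p$-forms for
  $p\leqslant n-1$.  As $n\geqslant3$, we conclude that $\beta_I^{2,0}=0$.
\end{proof}

By \cite[Proposition~5.8]{PS} and~\cite{IM}, it follows that in these
dimensions the derivative of the torsion one-form is always an instanton form,
and that the $*$-Ricci tensors are always symmetric.

To see that the bound is sharp, and for later use, we record the effect of
changing the connection on~$\G$ by a one-form.

\begin{lemma}
  \label{lem:change}
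  Let $\theta$ be a one-form on a QKT manifold and put
  $\omega'_I=\omega_I+I\theta$, etc.  Then, for any Hermitian tensor~$\kappa$,
  \begin{gather}
    \label{eq:change-D}
    I(D'\kappa_I+\theta\wedge\kappa_I)
    =ID\kappa_I+\sum_{A=I,J,K}A\theta\wedge\kappa_A,\\
    \label{eq:change-beta}
    \beta'_I=\beta_I+D(I\theta)-J\theta\wedge K\theta .
  \end{gather}
  The $(2,0)_I$-parts of $D(I\theta)$ and of $\beta'_I-\beta_I$ both equal
  $-i(d\theta)^{2,0}$.
\end{lemma}

\begin{proof}
  We have
  $D'\kappa_I=D\kappa_I-J\theta\wedge\kappa_K+K\theta\wedge\kappa_J$, and
  applying~$I$ gives~\eqref{eq:change-D}.  Equation~\eqref{eq:change-beta}
  comes from expanding the definition of~$\beta'_I$.  In a basis normal at~$x$
  we have $D=d=\partial+\dbar$ at~$x$, so
  $D(I\theta)^{2,0}=-i\,\partial\theta^{1,0}=-i(d\theta)^{2,0}$.  Finally,
  $J\theta\wedge K\theta$ has type $(1,1)_I$.
\end{proof}

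\begin{example}
  In dimension four, $I(\theta\wedge h_I)=\pm{*\theta}$ is independent of~$I$.
  By~\eqref{eq:change-D}, the flat metric on~$T^4$ is therefore closed for
  $\omega_I=I\theta$, whatever the one-form~$\theta$.  The resulting QKT
  structure is of instanton type only if $d\theta\equiv0$.

  On $T^8=T^4\times T^4$, let $h'$ and $h''$ be the flat metrics of the
  factors and put $h=e^uh'+h''$.  Let $\theta$ be the part of~$du$ along the
  second factor.  Then
  \begin{equation*}
    dh_I-\theta\wedge h_I=e^u(du-\theta)\wedge h'_I-\theta\wedge h''_I .
  \end{equation*}
  Each term on the right is a three-form along a single factor, so its image
  under~$I$ is independent of~$I$.  By~\eqref{eq:change-D}, $h$ is QKT with
  $\omega_I=I\theta$.  Now take $u=\sin x\sin y$, where $x$ and $y$ are
  coordinates on the first and second factor.  Then
  $d\theta=\cos x\cos y\,dx\wedge dy$ is not an instanton form, so $h$ is not
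  of instanton type.
\end{example}

\section{An Unrestricted Inverse Construction}
\label{sec:inverse}

Let $(N,h)$ be any QKT manifold of instanton type.  From now on $b=-1$, so on
$\UM(N)$ we have $d\eta_I=\beta_I+\eta_J\wedge\eta_K$, etc.

\begin{lemma}
  \label{lem:sigma}
  The curvature metric is closed.
\end{lemma}

\begin{proof}
  Write $\beta_I=\sigma_I+\gamma_I$, etc., with $\gamma_A$ instanton forms,
  and use a basis normal at~$x$.  The Bianchi identity gives
  $d(\sigma_J+i\sigma_K)=-d(\gamma_J+i\gamma_K)$ at~$x$.  Since $N_I=0$ there,
  the left side has type $(3,0)+(2,1)$ and the right side has type
  $(2,1)+(1,2)$.  So both have type $(2,1)$, and Lemma~\ref{lem:closed}
  applies.
\end{proof}

For $\alpha\in\mathbb R$, define Hermitian tensors
\begin{equation*}
  h^t=e^{\alpha t}h+\frac{2(e^{\alpha t}-1)}{\alpha}\,\sigma ,
\end{equation*}
to be read as $h+2t\sigma$ when $\alpha=0$.

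\begin{theorem}
  \label{thm:inverse}
  Let $(N,h)$ be a QKT manifold of instanton type and let
  $\alpha\in\mathbb R$.  On the neighbourhood of $\{t=0\}$ in $\UM(N)$ where
  $h^t$ is non-degenerate, the metric
  \begin{equation*}
    g=e^{-(1+\alpha)t}(\eta^2+h^t)
  \end{equation*}
  is HKT and $\SO(3)$-invariant.  The horizontal parts of its metric and
  torsion along $\{t=0\}$ are the given metric and torsion of~$N$.  The vector
  field $X=\partial/\partial t$ is a special homothety if and only if
  $\sigma=-\frac12\alpha h$.
\end{theorem}

\begin{proof}
  We have $\dot h^t=\alpha h^t+2\sigma$.  This is~\eqref{eq:ode} with
  $a=-1-\alpha$ and $\rho=\sigma$.  Each $h^t$ is closed by Lemmas
  \ref{lem:QKT} and~\ref{lem:sigma}.  So $g$ is HKT by
  Lemma~\ref{lem:torsion}, and \eqref{eq:torsion} gives its torsion.
  Invariance is clear, so all the equations~\eqref{eq:special} hold except
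  possibly the first.  For that one,
  $L_Xg=ag+e^{-t}(\alpha h+2\sigma)$.
\end{proof}

The structures $I,J,K$ on $\UM(N)$ are invariant under translation in~$t$.
The theorem therefore shows that they are integrable on all of $\UM(N)$, as is
known from \cite{PPS,PS}.

\section{Conformal Changes}
\label{sec:conformal}

Let $(N,h)$ be QKT, and let $s$ be a positive function.  Apply
Lemma~\ref{lem:change} with $\theta=-d\log s$.  Equation~\eqref{eq:change-D}
shows that
\begin{equation*}
  \bar h=s^{-1}h,\qquad\bar\omega_I=\omega_I-s^{-1}Ids,\etc
\end{equation*}
is again a QKT structure.  This is the conformal change of Ivanov~\cite{Iv},
and `conformal' will always refer to it.  As $d\theta=0$, it preserves
instanton type.

For any function~$s$, the form $D(Ids)$ has type $(1,1)_I$ for all~$I$, by
Lemma~\ref{lem:change}.  So there is a Hermitian tensor $\Hq s$ with
$D(Ids)\equiv(\Hq s)_I$.  It depends only on the connection on~$\G$.  In terms
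of the QKT connection,
\begin{equation}
  \label{eq:Levi}
  D(Ids)(Y,IY)=(\nabla ds)(Y,Y)+(\nabla ds)(IY,IY)-ds(IT(Y,IY)),
\end{equation}
and $(\Hq s)(Y,Y)$ is the mean of the values of this expression at $Y$ and
at~$JY$.  When $N$ is of instanton type we put
\begin{equation*}
  \B s=s\sigma-\Hq s .
\end{equation*}
Up to normalisation and twisting by an instanton, this is the second-order
operator of Baston \cite{Ba,Al}.

\begin{proposition}
  \label{prop:linear}
  Let $(N,h)$ be of instanton type and let $s>0$.  The curvature metric of
  $s^{-1}h$ is $s^{-1}\B s$.  Hence $s^{-1}h$ is a quotient with parameter
  $\alpha\in\mathbb R$ if and only if
  \begin{equation}
    \label{eq:linear}
    \B s=-\tfrac12\alpha\,h .
  \end{equation}
\end{proposition}

\begin{proof}
  Equation~\eqref{eq:change-beta} gives
  \begin{equation*}
    s\bar\beta_I=s\beta_I-D(Ids)+s^{-1}(ds\wedge Ids-Jds\wedge Kds).
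  \end{equation*}
  The last term is an instanton form by~\eqref{eq:asd}.  Now use
  Corollary~\ref{cor:quotients}.
\end{proof}

Composing two conformal changes shows that the operator of $s^{-1}h$ is
$f\mapsto s^{-1}\B(sf)$.  This holds first for $f>0$, and then for all~$f$ by
linearity.  In particular, the solvability of $\B f=h$ and the dimension of
$\ker\B$ are conformal invariants.

For $n>1$ equation~\eqref{eq:linear} is overdetermined.  We solve it by a
Penrose transform, as in~\cite{Ba}.  The use of twistor cohomology to produce
potentials is due, in the HKT case, to Banos \& Swann~\cite{BS}.  We give the
details, since we need a twisted version for smooth data.

Give $\UM(N)$ the complex structure~$I$.  The holomorphic vector fields $X$
and~$IX$ generate a free proper action of~$\mathbb C^*$.  The quotient is the
twistor space~$Z$.  It is a complex manifold of dimension $2n+1$, and the
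fibres $\ell_x$ of $Z\to N$ are rational curves.  Let $\cL\to Z$ be the
associated holomorphic line bundle whose $(0,q)$-forms are the
$(0,q)$-forms~$\psi$ on $\UM(N)$ with
\begin{equation*}
  X\hook\psi=0,\qquad L_X\psi=-\psi,\qquad L_{IX}\psi=-i\psi .
\end{equation*}
Its $\dbar$-operator is that of $\UM(N)$.  For a function~$s$ and a Hermitian
tensor~$\kappa$ on~$N$, both possibly complex, we have $\cL$-valued forms
\begin{gather*}
  \zeta=e^{-t}(\eta_J-i\eta_K),\qquad
  \hat\kappa=e^{-t}(\kappa_J-i\kappa_K),\\
  \psi_s=-(J-iK)d(e^{-t}s)=s\zeta-e^{-t}(J-iK)ds .
\end{gather*}
The form $\hat\kappa$ determines~$\kappa$, as one sees by evaluating it at the
bases $(I,J,K)$ and $(-I,J,-K)$.

\begin{lemma}
  \label{lem:dbar}
  We have $\dbar\hat h=0$ and $\dbar\psi_s=\widehat{\B s}$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:dxi},
  \begin{equation*}
    e^td\hat h=Dh_J-iDh_K+i(\eta_J-i\eta_K)\wedge h_I
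    -(\eta_0+i\eta_I)\wedge(h_J-ih_K).
  \end{equation*}
  This has type $(1,2)$ by Lemma~\ref{lem:closed}, so $\dbar\hat h=0$.  Next,
  \begin{equation*}
    \begin{split}
      e^t\,dId(e^{-t}s)={}&D(Ids)-s\beta_I
      +s(\eta_0\wedge\eta_I-\eta_J\wedge\eta_K)\\
      &-(\eta_0\wedge Ids+ds\wedge\eta_I-\eta_J\wedge Kds-Jds\wedge\eta_K).
    \end{split}
  \end{equation*}
  The last two terms are instanton forms, by \eqref{eq:asd} and its
  polarisation.  So $dId(e^{-t}s)\equiv-e^{-t}(\B s)_I$, etc.  Thus
  $d\psi_s\equiv\widehat{\B s}$, and we take $(0,2)$-parts.
\end{proof}

Write $[h]\in H^2(Z,\cL)$ for the Dolbeault class of~$\hat h$.

\begin{proposition}
  \label{prop:Penrose}
  Let $(N,h)$ be of instanton type.
  \begin{enumerate}
  \item The equation $\B s=h$ has a real solution if and only if $[h]=0$.
  \item The map $s\mapsto[\psi_s]$ is an isomorphism from the space of complex
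    solutions of $\B s=0$ to $H^1(Z,\cL)$.  The restriction of $[\psi_s]$
    to~$\ell_x$ is $s(x)[\zeta]$, and $[\zeta]\ne0$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  On a fibre~$\ell_x$, the form $\zeta$ is a nowhere zero section of
  $\cL\otimes\Lambda^{0,1}$.  So $\cL$ has degree~$-2$ there,
  $H^0(\ell_x,\cL)=0$, and $H^1(\ell_x,\cL)$ is one-dimensional.  Put
  $E=JX+iKX$, a vector field of type $(0,1)$.  If $\zeta=\dbar(e^{-t}f)$
  on~$\ell_x$, then $Ef=2$ on $P_x\cong\SO(3)$.  This is impossible, since
  $Ef$ has integral zero.  Hence $[\zeta]$ spans $H^1(\ell_x,\cL)$.

  Let $\psi$ be an $\cL$-valued $(0,1)$-form such that $\dbar\psi$ is
  horizontal.  We claim that $\psi=\psi_s+\dbar w$ for some function~$s$ and
  section~$w$.  On each fibre we may write $\psi=s(x)\zeta+\dbar w_x$ with
  $s(x)$ and $w_x$ unique.  In a local trivialisation of~$P$ this amounts to
  inverting one fixed elliptic problem on the sphere, so $s$ and $w$ are
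  smooth.  Then $\chi=\psi-\psi_s-\dbar w$ is horizontal, and so is
  $\dbar\chi$, by Lemma~\ref{lem:dbar}.

  Let $\tilde Y$ be the horizontal lift of a vector field~$Y$ on~$N$.  The
  field $W=(J+iK)\tilde Y$ has type $(0,1)$, and \eqref{eq:equivariant} gives
  \begin{equation*}
    [X,W]=0,\qquad[IX,W]=iW,\qquad[E,W]=0 .
  \end{equation*}
  So $e^t\chi(W)$ is a function on~$Z$, and
  $E(\chi(W))=\dbar\chi(E,W)=0$.  This function is holomorphic, hence
  constant, on each fibre.  It therefore equals $\theta(Y)$ for a complex
  one-form~$\theta$ on~$N$.  Now $J+iK$ annihilates $T^{0,1}_IN$, so $\theta$
  has type $(1,0)$ for every $I\in\G$.  Comparing $I$ with $-I$ gives
  $\theta=0$.  As the vectors~$W$ span the horizontal $(0,1)$-space, we get
  $\chi=0$.  This proves the claim.

  Applying the claim to closed forms gives~(2).  If $\hat h=\dbar\psi$, the
  claim gives $\hat h=\widehat{\B s}$, so the real part of~$s$ solves
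  $\B s=h$.  The converse is Lemma~\ref{lem:dbar}.
\end{proof}

\begin{theorem}
  \label{thm:local}
  For a QKT manifold $(N,h)$ the following are equivalent:
  \begin{enumerate}
  \item $N$ is of instanton type;
  \item each point has a neighbourhood that is conformal to a quotient with
    some parameter $\alpha\in\mathbb R$;
  \item each point has a neighbourhood that, for every $\alpha\in\mathbb R$,
    is conformal to a quotient with parameter~$\alpha$.
  \end{enumerate}
  All three hold when $\dim N\geqslant12$.  If $h$ has signature $(4p,4q)$,
  the HKT metrics may be taken to have signature $(4p+4,4q)$.
\end{theorem}

\begin{proof}
  Clearly (3) implies~(2).  Also (2) implies~(1), by
  Corollary~\ref{cor:quotients} and conformal invariance.  The final
  assertions follow from Theorems \ref{thm:instanton} and~\ref{thm:main}.

  Assume~(1).  We use the following case of the theorem of Andreotti \&
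  Grauert~\cite{AG}.  Suppose a complex $m$-manifold has a smooth exhaustion
  function whose Levi form has at least $m-1$ positive eigenvalues at each
  point.  Then every coherent analytic sheaf on it has zero cohomology in
  degrees two and higher.

  Let $f$ be the squared Euclidean norm in a chart centred at~$x$.
  By~\eqref{eq:Levi}, $D(Idf)(Y,IY)>0$ for all non-zero $Y\in T_xN$ and
  all~$I$.  The same then holds on a small coordinate ball $U=\{f<\delta\}$.
  The function $(\delta-f)^{-1}$ is an exhaustion of the twistor space~$Z_U$
  of~$U$.  Its Levi form is positive on the horizontal subspaces, which have
  complex codimension one.  Writing $\mathcal I$ for the ideal sheaf
  of~$\ell_x$, we obtain
  \begin{equation*}
    H^2(Z_U,\cL)=0,\qquad H^2(Z_U,\mathcal I\otimes\cL)=0 .
  \end{equation*}

  By Proposition~\ref{prop:Penrose}(1), there is a real function~$s_1$ on~$U$
  with $\B s_1=h$.  The second equation shows that restriction
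  $H^1(Z_U,\cL)\to H^1(\ell_x,\cL)$ is onto.  By
  Proposition~\ref{prop:Penrose}(2), after taking real parts, there is a
  real~$s_0$ with $\B s_0=0$ and $s_0(x)=1$.  Choose a smaller ball~$U'$
  about~$x$, with compact closure in~$U$, on which $s_0>\frac12$.  For
  any~$\alpha$ and all large constants~$C$, the function
  $s=Cs_0-\frac12\alpha s_1$ is positive on~$U'$ and
  solves~\eqref{eq:linear}.
\end{proof}

\begin{remark}
  The parameter~$\infty$ has to be left out here, since its quotients are HKT.
  On an HKT manifold $\sigma=0$, and $\B s=-h$ says that $s$ is an HKT
  potential.  The proof above thus recovers the local potentials of~\cite{BS}.
  Taking $\Phi_I=dIds$, etc., in Corollary~\ref{cor:quotients}(3) shows that
  every HKT manifold is locally a quotient with parameter~$\infty$.
\end{remark}

\section{Compact Quotients}
\label{sec:compact}

In this section $(N,h)$ is compact, positive definite and of instanton type.
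By~\eqref{eq:Levi}, $\tr_h\Hq$ is a scalar elliptic operator with no term of
order zero.  The function $\tr_h\Hq s$ is non-negative at a minimum of~$s$ and
non-positive at a maximum.

The operator $L=\tr_h\B$ has a real principal eigenvalue with a positive
eigenfunction, by the Krein--Rutman theorem.  After the conformal change given
by this eigenfunction, $\tr_h\sigma$ has a constant sign
$\varepsilon\in\{+1,0,-1\}$.  We fix such a representative~$h$.  For any
function~$s$ we have
\begin{equation}
  \label{eq:max}
  Ls\leqslant s\tr_h\sigma\ \text{ at a minimum},\qquad
  Ls\geqslant s\tr_h\sigma\ \text{ at a maximum}.
\end{equation}
So if $s>0$ and $Ls$ has constant sign, then that sign is~$\varepsilon$.  In
particular, $\varepsilon$ is an invariant of the conformal class.

\begin{theorem}
  \label{thm:compact}
  Let $(N,h)$ be a compact positive definite QKT manifold of instanton type,
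  and let $\alpha\in\mathbb R$.
  \begin{enumerate}
  \item For $\alpha<0$, it is conformal to a quotient with parameter~$\alpha$
    if and only if $\varepsilon=+1$ and $[h]=0$.  The conformal factor is
    unique.
  \item It is conformal to a quotient with parameter~$0$ if and only if
    $\varepsilon=0$ and $H^1(Z,\cL)\ne0$.  The conformal factor is unique up
    to a constant.
  \item For $\alpha>0$, it is conformal to a quotient with parameter~$\alpha$
    only if $\varepsilon=-1$ and $[h]=0$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  A positive solution of~\eqref{eq:linear} has $Ls=-2n\alpha$, so
  $\varepsilon$ is the sign of~$-\alpha$.  Together with
  Proposition~\ref{prop:Penrose}, this shows that all the conditions are
  necessary.

  Suppose $\varepsilon=+1$, $[h]=0$ and $\alpha<0$.  Then \eqref{eq:linear}
  has a real solution~$s$, and its minimum is positive by~\eqref{eq:max}.  The
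  same inequalities show that $L$ is injective, so $s$ is unique.

  If $\varepsilon=0$, the kernel of~$L$ consists of the constants, by the
  strong maximum principle.  If in addition $H^1(Z,\cL)\ne0$, then $\ker\B$ is
  a non-zero subspace of $\ker L$.  So the solutions of $\B s=0$ are exactly
  the constants.
\end{proof}

\begin{corollary}
  Let $(N,\G)$ underlie a compact quaternionic K\"ahler manifold of positive
  scalar curvature and dimension $4n\geqslant8$.  Let $h$ be any positive
  definite QKT structure on $(N,\G)$, of instanton type if $n=2$.  Then for
  each $\alpha<0$ exactly one structure conformal to~$h$ is a quotient with
  parameter~$\alpha$.
\end{corollary}

\begin{proof}
  Let $\omega^0$ be the Levi-Civita connection on~$\G$ of the quaternionic
  K\"ahler metric.  It has $\beta^0_I=\sigma^0_I$, where $\sigma^0$ is a
  positive multiple of that metric.  So
  $d\eta_I=\sigma^0_I+\eta_J\wedge\eta_K$ is a K\"ahler form on its twistor
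  space.

  Every QKT connection agrees on~$\G$ with a torsion-free quaternionic
  connection \cite[Proposition~5.3]{PS}.  Any two of the latter induce
  connections on~$\G$ related as in Lemma~\ref{lem:change}, see~\cite{AM}.  So
  $\omega_I=\omega^0_I+I\theta$, etc., for a one-form~$\theta$.  Both
  structures are of instanton type, so $d\theta\equiv0$.  The pull-back
  of~$d\theta$ is then an exact primitive $(1,1)$-form on a compact K\"ahler
  manifold, and hence is zero.  As the quaternionic K\"ahler metric has
  positive Ricci curvature, $b_1(N)=0$ and $\theta$ is exact.

  After a conformal change we may thus assume that $\omega=\omega^0$.  Then
  $\sigma=\sigma^0$, so $\varepsilon=+1$.  The Hermitian metric
  $e^{2t}\lvert\cdot\rvert^2$ on~$\cL$ has curvature a constant multiple of
  $dIdt=d\eta_I$, and $\cL$ has negative degree on the fibres.  So $\cL$ is
  negative, and $H^2(Z,\cL)=0$ by Kodaira vanishing.  Now apply
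  Theorem~\ref{thm:compact}(1).
\end{proof}

Finally, we show that Theorem~\ref{thm:local} has no global version, and that
the conditions in Theorem~\ref{thm:compact}(3) are not sufficient.

\begin{proposition}
  For each $n\geqslant1$, the manifold $S^1\times S^{4n-1}$ carries positive
  definite QKT structures of instanton type that are not conformal to a
  quotient with any parameter $\alpha\in\mathbb R\cup\{\infty\}$.  There are
  examples with $\varepsilon=-1$ and $[h]\ne0$, and examples with
  $\varepsilon=-1$ and $[h]=0$.
\end{proposition}

\begin{proof}
  A quotient with parameter~$\infty$ has $\sigma=0$, so it is also a quotient
  with parameter~$0$.  We need therefore consider only finite~$\alpha$.

  Use the flat connection on $\mathbb H^n\setminus\{0\}$ and let
  $r=\lvert x\rvert$.  By~\eqref{eq:Levi}, $\Hq F(r^2)$ has eigenvalue
  $4F'+2r^2F''$ along the quaternionic line through~$x$, and eigenvalue $4F'$
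  on its orthogonal complement.  In particular, $\Hq r^k$ is positive definite
  for $k>0$.

  Suppose that $\tilde h=\Hq\phi$ is positive definite and is multiplied
  by~$2^k$ under $x\mapsto2x$.  Then $\tilde h$ is an HKT metric with
  potential~$\phi$ \cite{GP}.  The conformal structure $h=r^{-k}\tilde h$
  descends to $N=(\mathbb H^n\setminus\{0\})/(x\sim2x)$.  It is of instanton
  type with $\sigma=-r^{-k}\Hq r^k$, so $\varepsilon=-1$.  Solutions
  of~\eqref{eq:linear} on~$N$ correspond, with the same sign, to functions~$s$
  such that
  \begin{equation*}
    s(2x)=2^ks(x),\qquad \Hq w=0,\quad\text{where } w=s-\tfrac12\alpha\phi .
  \end{equation*}
  Taking the Euclidean trace shows that $w$ is harmonic.

  For the first example, let $k=2$ and $\phi=r^2+\delta\,Q\log r$.  Here
  $Q=x_0x_1$ is the product of two real components of the first quaternionic
  coordinate.  As $\Hq Q=0$, the tensor $\tilde h$ is homogeneous, and it is
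  positive definite for small $\delta>0$.  The harmonic function~$w$ tends to
  zero at the origin and is $O(r^2\log r)$ at infinity.  So it is a polynomial
  of degree at most two with $w(0)=0$.  Now
  \begin{equation*}
    w(2x)-4w(x)=-2\alpha\delta\log2\cdot Q(x),
  \end{equation*}
  and the left side has no quadratic part.  Hence $\alpha=0$, which shows that
  $[h]\ne0$.  For $\alpha=0$, the function $s=w$ is harmonic and vanishes at
  the origin, so it cannot be positive everywhere else.

  For the second example, let $k=\frac12$.  Choose a point~$p$ with
  $1<\lvert p\rvert<2$, and a cut-off function~$\chi$ supported in $\{1<r<2\}$
  and equal to~$1$ near~$p$.  For $0<\lambda<1$ put
  $v=-\chi/(\lvert x-p\rvert^2+\lambda)$ on this annulus, and extend it by
  $v(2x)=2^kv(x)$.  The eigenvalue formula gives $\Hq v\geqslant0$ on a fixed
  neighbourhood of~$p$.  On the rest of the annulus $\Hq v$ is bounded
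  independently of~$\lambda$.  So we can fix $\delta>0$ such that
  $\phi=r^k+\delta v$ has $\Hq\phi$ positive definite for all~$\lambda$.  Now
  take $\lambda$ so small that $\phi(p)<0$.  Then $\phi$ changes sign, and
  $[h]=0$ because $\phi(2x)=2^k\phi(x)$.  The harmonic function~$w$ is bounded
  by a multiple of~$r^{1/2}$, so it vanishes.  The only solution is thus
  $s=\frac12\alpha\phi$, and for no~$\alpha$ is it everywhere positive.
\end{proof}

\begin{remark}
  For $n=1$ the operator $\B$ is determined by its trace~$L$, so the
  cohomological conditions in Theorem~\ref{thm:compact}(1) and~(2) follow from
  the value of~$\varepsilon$.  We do not know whether this remains true for
  $n\geqslant2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} I.~Agricola and G.~Dileo, \emph{Generalizations of 3-Sasakian
  manifolds and skew torsion}, Adv. Geom. \textbf{20} (2020), 331--374.

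\bibitem{AM} D.~V. Alekseevsky and S.~Marchiafava, \emph{Quaternionic
  structures on a manifold and subordinated structures}, Ann. Mat. Pura Appl.
  \textbf{171} (1996), 205--273.

\bibitem{Al} S.~Alesker, \emph{Pluripotential theory on quaternionic
  manifolds}, J. Geom. Phys. \textbf{62} (2012), 1189--1206.

\bibitem{AG} A.~Andreotti and H.~Grauert, \emph{Th\'eor\`emes de finitude pour
  la cohomologie des espaces complexes}, Bull. Soc. Math. France \textbf{90}
  (1962), 193--259.

\bibitem{BS} B.~Banos and A.~Swann, \emph{Potentials for hyper-K\"ahler
  metrics with torsion}, Classical Quantum Gravity \textbf{21} (2004),
  3127--3135.

\bibitem{Ba} R.~J. Baston, \emph{Quaternionic complexes}, J. Geom. Phys.
  \textbf{8} (1992), 29--52.

\bibitem{BFGV} B.~Brienza, A.~Fino, G.~Grantcharov and M.~Verbitsky, \emph{On
  the structure of compact strong HKT manifolds}, arXiv:2505.06058.

\bibitem{Ga} P.~Gauduchon, \emph{Hermitian connections and Dirac operators},
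  Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), 257--288.

\bibitem{GP} G.~Grantcharov and Y.~S. Poon, \emph{Geometry of hyper-K\"ahler
  connections with torsion}, Comm. Math. Phys. \textbf{213} (2000), 19--37.

\bibitem{HOP} P.~S. Howe, A.~Opfermann and G.~Papadopoulos, \emph{Twistor
  spaces for QKT manifolds}, Comm. Math. Phys. \textbf{197} (1998), 713--727.

\bibitem{HP} P.~S. Howe and G.~Papadopoulos, \emph{Twistor spaces for
  hyper-K\"ahler manifolds with torsion}, Phys. Lett. B \textbf{379} (1996),
  80--86.

\bibitem{Iv} S.~Ivanov, \emph{Geometry of quaternionic K\"ahler connections
  with torsion}, J. Geom. Phys. \textbf{41} (2002), 235--257.

\bibitem{IM} S.~Ivanov and I.~Minchev, \emph{Quaternionic K\"ahler and
  hyperK\"ahler manifolds with torsion and twistor spaces}, J. Reine Angew.
  Math. \textbf{567} (2004), 215--233.

\bibitem{MCS} F.~Mart\'\i n Cabrera and A.~Swann, \emph{The intrinsic torsion
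  of almost quaternion-Hermitian manifolds}, Ann. Inst. Fourier \textbf{58}
  (2008), 1455--1497.

\bibitem{MS2} J.~Michelson and A.~Strominger, \emph{Superconformal multi-black
  hole quantum mechanics}, J. High Energy Phys. (1999), no.~9, 005.

\bibitem{MS} J.~Michelson and A.~Strominger, \emph{The geometry of
  (super)conformal quantum mechanics}, Comm. Math. Phys. \textbf{213} (2000),
  1--17.

\bibitem{OP} A.~Opfermann and G.~Papadopoulos, \emph{Homogeneous HKT and QKT
  manifolds}, arXiv:math-ph/9807026.

\bibitem{OPS} L.~Ornea, Y.~S. Poon and A.~Swann, \emph{Potential 1-forms for
  hyper-K\"ahler structures with torsion}, Classical Quantum Gravity
  \textbf{20} (2003), 1845--1856.

\bibitem{Pa} G.~Papadopoulos, \emph{Geometry and symmetries of
  Hermitian-Einstein and instanton connection moduli spaces},
  arXiv:2501.09474.

\bibitem{PPS} H.~Pedersen, Y.~S. Poon and A.~Swann, \emph{Hypercomplex
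  structures associated to quaternionic manifolds}, Differential Geom. Appl.
  \textbf{9} (1998), 273--292.

\bibitem{PS1} Y.~S. Poon and A.~Swann, \emph{Potential functions of HKT
  spaces}, Classical Quantum Gravity \textbf{18} (2001), 4711--4714.

\bibitem{PS} Y.~S. Poon and A.~Swann, \emph{Superconformal symmetry and
  hyperK\"ahler manifolds with torsion}, Comm. Math. Phys. \textbf{241}
  (2003), 177--189; numbering as in arXiv:math/0111276.

\bibitem{St} L.~Stecker, \emph{Reducible holonomy in closed torsion
  geometries}, arXiv:2602.01458.

\bibitem{Sw91} A.~Swann, \emph{HyperK\"ahler and quaternionic K\"ahler
  geometry}, Math. Ann. \textbf{289} (1991), 421--450.

\bibitem{SwS} A.~Swann, \emph{Quaternionic geometries from superconformal
  symmetry}, Handbook of pseudo-Riemannian geometry and supersymmetry,
  Eur. Math. Soc., Z\"urich, 2010.

\bibitem{Sw10} A.~Swann, \emph{Twisting Hermitian and hypercomplex
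  geometries}, Duke Math. J. \textbf{155} (2010), 403--431.

\end{thebibliography}

\end{document}
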